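\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ea}{\check{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\noindent
{\Large\bf A resolvent proof of the Takeda--Trutnau conservativeness criterion for perturbed divergence forms}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.} We consider diffusions on an open or closed domain of $\R^d$, possibly with reflection, whose generator is formally
$$
Lf=\frac12\sum_{i,j=1}^d\partial_j(a_{ij}\partial_i f)+\sum_{i=1}^d B_i\,\partial_i f,
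$$
with a measurable non-symmetric matrix $(a_{ij})$ and a divergence free vector field $B$. Takeda and Trutnau obtained a conservativeness criterion for these processes from a forward and backward martingale decomposition. We prove their criterion, singular drifts and boundary terms included, by inserting two test functions into the equation for the co-resolvent: a logarithm of the solution and a cut-off function. The local Poincar\'e inequality which they assume is not needed, and the same estimate yields an integral test of Grigor'yan type.}

\section{Introduction}
When the coefficients of a diffusion operator are smooth, explosion can be excluded by applying the operator to a Lyapunov function. This is no longer possible if the coefficients are only measurable and the operator is defined through a bilinear form
$$
\E(u,v)=\frac12\sum_{i,j=1}^d\int_E a_{ij}\,\partial_i u\,\partial_j v\,dx-\int_E\langle B,\nabla u\rangle v\,dx .
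$$
For such forms Takeda and Trutnau \cite[Section 4]{TT} gave a criterion in terms of an exhaustion function $\rho$, which we restate as Theorem \ref{TTthm}. One of its conditions balances the volume of $\{\rho<r\}$ against the size of the diffusion matrix in the direction $\nabla\rho$. The others concern the anti-symmetric part of the drift of $\rho$. This may consist of a term that grows linearly in $\rho$ and a singular term, such as a boundary local time, whose mass on $\{\rho<r\}$ is $o(r)$. Their proof extends the martingale method of \cite{Ta}. The process on each $\{\rho<r\}$ and its dual are made conservative by a one-point compactification, which rests on a Poincar\'e inequality. Then the non-symmetric Lyons--Zheng decomposition of \cite{Tr} is applied, and tail bounds are derived for each of its terms.

We give a proof that needs none of these steps. Let $u=\widehat G_1f$ be the co-resolvent of a bounded, integrable, strictly positive function $f$, so that
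$$
\E(v,u)=\int_E v\,(f-u)\,dx
$$
for all $v$ in the form domain. Conservativeness means that $\int_E(f-u)\,dx=0$. We take for $v$ a cut-off function $\eta$ which falls from one to zero on the shell $\{r/2\le\rho<r\}$, and we show that $\E(\eta,u)$ is asymptotically non-positive. Its symmetric part is handled by the Cauchy--Schwarz inequality and a bound obtained from the second test function $v=\log(1+u/\delta)$. Its anti-symmetric part is, by a chain rule, the drift of $\rho$ integrated against $u$ on the shell. Since $u$ is integrable, its mass on the shell tends to zero. Since $u$ is bounded, the singular part of the drift enters only through its total mass.

Let us relate this to earlier work. The reduction to $\E(\eta,\widehat G_1f)$ is standard, see \cite[Theorem 1.6.6]{FOT} and \cite[Lemma 4.1]{TT}. Analytic criteria for non-symmetric forms were obtained by Oshima and Uemura \cite{OU} and by Gim and Trutnau \cite{GT}, who localize the exponential weight method of Gaffney \cite{Ga} and Davies \cite{Da}. Part of the criterion of \cite{TT} is recovered in \cite{GT}, where the drift of $\rho$ has to be a locally bounded function outside a compact set. Logarithmic estimates go back to Nash \cite{Na} and Moser \cite{Mo}, and Ambrosio, Gigli and Savar\'e \cite[Section 4]{AGS} used entropy and Fisher information to prove that heat flows preserve mass.

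Closest to our argument is the paper of Ding, Huang, Liu and Zhou \cite{DHLZ} on \emph{symmetric} Dirichlet forms, which follows the work \cite{GHHS} on graphs. The combination of a logarithmic estimate for the resolvent, a weighted Cauchy--Schwarz inequality against radial cut-offs, and the integrability of the resolvent appears in \cite[Section 3]{DHLZ}, and we do not claim it as new. There the resolvent is truncated at a small level, and the part below that level is controlled by equilibrium potentials and symmetry. We shift $u$ by $\delta$ instead, so that no potential theory is needed, and we add the treatment of the anti-symmetric part.

Section \ref{two} fixes the setting, and section \ref{three} contains the chain rule and the logarithmic estimate. In section \ref{four} we prove the criterion with an analytic drift condition. We then check that the hypotheses of \cite{TT} imply ours. This is the only place where the process is used, because one of those hypotheses is worded in terms of additive functionals. We also derive an integral test, which in the symmetric case goes back to Grigor'yan \cite{Gr} and Sturm \cite{St}. In section \ref{five} we verify the drift condition directly by integration by parts. In particular, let $E=\R^d$, let $\widetilde A$ and $(\check a_{ij})$ be the symmetric and anti-symmetric parts of $(a_{ij})$, and suppose that $\partial_j\check a_{ij}\in L^1_{loc}$. With $\beta_i:=B_i+\frac12\sum_j\partial_j\check a_{ij}$ we obtain the explicit result of \cite{TT}, that
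$$
\frac{\langle\widetilde A(x)x,x\rangle}{1+|x|^2}+\langle\beta(x),x\rangle^+\le C(1+|x|^2)\big(1+\log(1+|x|^2)\big)\quad\mbox{a.e.}
$$
implies conservativeness. An additional factor of order $\log\log|x|$ on the right is admissible.

\section{Framework}\label{two}
The setting is that of \cite[Section 2]{TT}. Let $E\subset\R^d$, $d\ge2$, have non-empty connected interior, and let one of the following hold.
\begin{itemize}
\item[{\bf (O)}] $E$ is open, and $D:=C_0^1(E)$.
\item[{\bf (C)}] $E$ is closed, $\partial E$ is a Lebesgue null set, and $D$ consists of the restrictions to $E$ of the functions in $C_0^1(\R^d)$.
\end{itemize}
Supports and open sets refer to the topology of $E$. The matrix $A=(a_{ij})$ has symmetric part $\widetilde A$ and anti-symmetric part $\check A=(\check a_{ij})$. Let $\E$ be defined on $D$ as in the introduction, and put $\E_1(u,v):=\E(u,v)+(u,v)$, where $(\cdot,\cdot)$ is the inner product of $L^2(E,dx)$. Throughout we assume:
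\begin{itemize}
\item[{\bf (P0)}] All $a_{ij}$ and $B_i$ belong to $L^1_{loc}(E,dx)$.
\item[{\bf (P1)}] For each compact $K\subset E$ there is $\lambda(K)>0$ with $\widetilde A\ge\lambda(K)\,\mathrm{Id}$ a.e.\ on $K$.
\item[{\bf (P2)}] $|\check a_{ij}|\le c_0\lambda(K)$ a.e.\ on $K$, with $c_0$ independent of $K$.
\item[{\bf (P3)}] $\int_E\langle B,\nabla u\rangle\,dx=0$ for $u\in D$.
\item[{\bf (P4)}] $|\int_E\langle B,\nabla u\rangle v\,dx|\le c_0\,\E(u,u)^{1/2}\E_1(v,v)^{1/2}$ for $u,v\in D$.
\end{itemize}
The object of study is the closure $(\E,\F)$ of $(\E,D)$ in $L^2(E,dx)$, a regular non-symmetric Dirichlet form in the sense of \cite{MR}. Thus $\F$ is a Hilbert space with norm $\E_1(u,u)^{1/2}$, the form $\E$ is continuous on $\F\times\F$, and both the resolvent $G_1$ and the co-resolvent $\widehat G_1$ are sub-Markovian. The form is called \emph{conservative} if $G_11=1$ a.e. Equivalently, the associated diffusion has infinite lifetime almost surely, for almost every (and then quasi every) starting point.

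By {\bf (P1)} the elements of $\F$ have weak gradients in the interior of $E$. We write
\begin{equation}\label{split}
\E(u,v)=\int_E\Gamma(u,v)\,dx+\Ea(u,v),\qquad \Gamma(u,v):=\tfrac12\langle\widetilde A\nabla u,\nabla v\rangle,
\end{equation}
where $\Ea(u,v):=\frac12(\E(u,v)-\E(v,u))$. Applying {\bf (P3)} to $uv$ shows that
\begin{equation}\label{anti}
\Ea(u,v)=\frac12\sum_{i,j=1}^d\int_E\check a_{ij}\,\partial_iu\,\partial_jv\,dx-\int_E\langle B,\nabla u\rangle v\,dx,\qquad u,v\in D.
\end{equation}
Lipschitz functions vanishing at $0$ operate on $\F$, with the usual rule for the gradient. We use two further standard facts.
\begin{itemize}
\item[{\bf (F1)}] If a sequence is bounded in $\F$ and converges in $L^2$, then its limit is in $\F$ and the convergence is weak in $\F$ \cite[Lemma I.2.12]{MR}.
\item[{\bf (F2)}] Every $v\in\F$ with $0\le v\le1$ is the limit in $\F$ of functions $v_n\in D$ with $0\le v_n\le1$. If $v$ vanishes outside a compact subset of an open set $U$, the $v_n$ can be chosen with support in $U$.
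\end{itemize}
For {\bf (F2)}, take any approximating sequence from $D$ and compose it with smooth $[0,1]$-valued contractions that vanish at $0$ and tend uniformly to $(t\vee0)\wedge1$. In the second case multiply also by a fixed cut-off function. The result converges weakly to $v$ by {\bf (F1)}, so suitable convex combinations converge strongly.

\section{Chain rule and logarithmic estimate}\label{three}
\begin{lem}\label{chain}
Let $g,u\in\F$ with $0\le u\le1$. Let $\psi\in C^2(\R)$ satisfy $\psi(0)=0$, with $\psi'$ and $\psi''$ bounded. Then $\psi'(g)u\in\F$, and
$$
\mbox{\rm(i)}\ \ \Ea(\psi(u),u)=0,\qquad\qquad\mbox{\rm(ii)}\ \ \Ea(\psi(g),u)=\Ea(g,\psi'(g)u).
$$
\end{lem}
\begin{proof}
For $g,u\in D$ use (\ref{anti}) and the identity $\sum_{i,j}\check a_{ij}\xi_i\xi_j=0$. This gives (ii) at once. It also gives $\Ea(u,\psi(u))=-\int_E\langle B,\nabla\Psi(u)\rangle\,dx$ with $\Psi(t):=\int_0^t\psi(s)\,ds$, which is zero by {\bf (P3)}.

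In general choose $g_n,u_n\in D$ converging in $\F$ to $g,u$, with $0\le u_n\le1$. The sequences $\psi(u_n)$, $\psi(g_n)$ and $\psi'(g_n)u_n$ are bounded in $\F$ and converge in $L^2$, so they converge weakly in $\F$ by {\bf (F1)}. In each of the three pairings one entry converges weakly and the other strongly. Hence (i) and (ii) pass to the limit.
\end{proof}

From now on fix a measurable $f$ with $0<f\le1$ and $\int_Ef\,dx\le1$, and let $u:=\widehat G_1f\in\F$. Then $0\le u\le1$,
\begin{equation}\label{res}
\E(v,u)=\int_Ev\,(f-u)\,dx\qquad\mbox{for all }v\in\F,
\end{equation}
and $\int_Eu\,dx=\int_Ef\,G_11\,dx\le\int_Ef\,dx$. As $f>0$, the form is conservative as soon as $\int_E(f-u)\,dx\le0$.

\begin{lem}\label{log}
(cf.\ \cite[Lemma 3.3]{DHLZ} in the symmetric case) For every $\delta>0$,
$$
\int_E\frac{\Gamma(u,u)}{u+\delta}\,dx\le\log\Big(1+\frac1\delta\Big).
$$
\end{lem}
\begin{proof}
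Take $\psi$ as in Lemma \ref{chain} with $\psi(t)=\log(1+t/\delta)$ on $[0,1]$. By (\ref{split}) and Lemma \ref{chain}(i), the left hand side equals $\E(\psi(u),u)$. By (\ref{res}) this is at most $\int_E\psi(u)f\,dx\le\psi(1)$.
\end{proof}

\section{Conservativeness criteria}\label{four}
Let $\rho\ge0$ be a continuous function on $E$ such that all the sets $\{\rho\le r\}$ are compact. Assume $\rho\in\F_{loc}$, i.e.\ on each relatively compact open set $\rho$ agrees a.e.\ with an element of $\F$. For $r>0$ put
$$
U_r:=\{\rho<r\},\qquad V(r):=\mathrm{vol}(U_r),\qquad M(r):=\mathop{\rm ess\,sup}_{U_r}\,\langle\widetilde A\nabla\rho,\nabla\rho\rangle,
$$
and $g_r:=(r-\rho)^+$. Then $g_r\in\F$. Indeed $g_r=(r\chi-|\rho'|)^+$, where $\chi\in D$ satisfies $\I_{\{\rho\le r\}}\le\chi\le1$ and $\rho'\in\F$ agrees with $\rho$ on the support of $\chi$.

\bigskip\noindent
{\bf (a) The analytic criterion}

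\medskip\noindent
Formally, $\Ea(g_r,v)$ is the anti-symmetric part of the drift of $\rho$ integrated against $v$, provided $v$ is supported in $U_r$. We bound it from one side.
\begin{itemize}
\item[{\bf (S)}] There are finite functions $b,\varepsilon\ge0$, with $\varepsilon(r)/r\to0$ as $r\to\infty$, such that for all large $r$
$$
\Ea(g_r,v)\le b(r)\int_Ev\,dx+\varepsilon(r)
$$
whenever $v\in D$, $0\le v\le1$ and $\mathrm{supp}\,v\subset U_r$.
\end{itemize}
By {\bf (F2)} the inequality then holds for all $v\in\F$ with $0\le v\le1$ that vanish outside a compact subset of $U_r$. Put
$$
\kappa(r):=\frac{M(r)\log(2+V(r))}{r^2}+\frac{b(r)}r .
$$
\begin{thm}\label{main}
If {\bf (S)} holds and $\liminf_{r\to\infty}\kappa(r)<\infty$, then $(\E,\F)$ is conservative.
\end{thm}
\begin{proof}
Fix $\psi\in C^2(\R)$ with $\psi=0$ on $(-\infty,\frac16]$, $\psi=1$ on $[\frac12,\infty)$ and $0\le\psi'\le4$. For large $r$ let
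$$
\eta_r:=\psi(g_r/r),\qquad W_r:=U_r\setminus U_{r/2},\qquad \delta_r:=(2+V(r))^{-2}.
$$
Then $\eta_r\in\F$, $0\le\eta_r\le1$ and $\eta_r=1$ on $U_{r/2}$. The function $\psi'(g_r/r)$ vanishes outside the compact set $\{r/2\le\rho\le5r/6\}\subset W_r$. Moreover
\begin{equation}\label{q}
q(r):=\int_{W_r}(u+\delta_r)\,dx\le\int_{W_r}u\,dx+\frac1{2+V(r/2)}-\frac1{2+V(r)} .
\end{equation}
Since $u$ is integrable and $V$ is monotone, $q(r)\to0$ as $r\to\infty$.

Let $\kappa(r)<\infty$. We have $\Gamma(\eta_r,\eta_r)\le8M(r)r^{-2}\,\I_{W_r}$ and $\log(1+1/\delta_r)\le3\log(2+V(r))$. The Cauchy--Schwarz inequality and Lemma \ref{log} therefore give
$$
\Big(\int_E\Gamma(\eta_r,u)\,dx\Big)^2\le\int_E(u+\delta_r)\Gamma(\eta_r,\eta_r)\,dx\ \int_E\frac{\Gamma(u,u)}{u+\delta_r}\,dx\le24\,\kappa(r)q(r).
$$
Next let $v:=\frac14\psi'(g_r/r)u$, so that $0\le v\le u\,\I_{W_r}\le1$. By Lemma \ref{chain}(ii) and {\bf (S)},
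$$
\Ea(\eta_r,u)=\frac4r\,\Ea(g_r,v)\le4\kappa(r)q(r)+\frac{4\varepsilon(r)}r .
$$
Inserting both estimates into (\ref{res}) we obtain
\begin{equation}\label{key}
\int_E\eta_r(f-u)\,dx\le5\sqrt{\kappa(r)q(r)}+4\kappa(r)q(r)+\frac{4\varepsilon(r)}r .
\end{equation}
Let $r\to\infty$ along a sequence on which $\kappa$ is bounded. The right hand side tends to $0$, and the left hand side tends to $\int_E(f-u)\,dx$ by dominated convergence. Hence $\int_E(f-u)\,dx\le0$.
\end{proof}

\noindent
{\bf (b) The hypotheses of Takeda and Trutnau}

\medskip\noindent
Let $(X_t,P_x)$ be the diffusion associated with $(\E,\F)$, let $p_t$ be its transition function, and let $m=dx$. A hat marks the corresponding objects of the co-process. Let $\tau_r$ be the first exit time from $U_r$. For $g\in\F$ let $N^{[g]}$ be the zero energy part in the Fukushima decomposition of $g(X_t)-g(X_0)$. Since $\rho=r-g_r$ on $U_r$, the \emph{anti-symmetric part of the drift of $\rho$} is
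$$
Z_t:=\tfrac12\big(N_t^{[\rho]}-\widehat N_t^{[\rho]}\big)=-\tfrac12\big(N_t^{[g_r]}-\widehat N_t^{[g_r]}\circ\gamma_t\big),\qquad t<\tau_r .
$$
Here $\gamma_t$ reverses the path on $[0,t]$. This is how the functional of the co-process enters the decomposition used in \cite{Tr,TT}.

It is assumed in \cite{TT} that, $P_m$-a.e.\ on $\{t<\tau_r\}$ and for all $r$,
\begin{equation}\label{Z}
Z_t=\int_0^t\langle\beta,\nabla\rho\rangle(X_s)\,ds+\int_0^th(X_s)\,d(\Lambda^1_s-\Lambda^2_s).
\end{equation}
Here $\beta$ is a vector field, $h$ is a function, and $\Lambda^1,\Lambda^2$ are positive continuous additive functionals with Revuz measures $\mu_1,\mu_2$. The remaining hypotheses involve a measurable set $S\subset E$ and a constant $c_1>0$. The limits are taken as $r\to\infty$.
\begin{itemize}
\item[{\bf (M)}] For some $R,T>0$, with $\mathrm{Erfc}(x)=\frac2{\sqrt\pi}\int_x^\infty e^{-s^2}ds$,
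$$
V(R+r)\,\mathrm{Erfc}\Big(\frac r{\sqrt{8M(R+r)T}}\Big)\to0 .
$$
\item[{\bf (S1)}] $\frac1r\int_{U_r\cap S}\langle\beta,\nabla\rho\rangle^+dx\to0$.
\item[{\bf (S2)}] $\langle\beta,\nabla\rho\rangle\le c_1(1+r)$ a.e.\ on $U_r\setminus S$, for every $r>0$.
\item[{\bf (S3)}] $\frac1r\big(\int_{U_r}h^+d\mu_1+\int_{U_r}h^-d\mu_2\big)\to0$.
\end{itemize}

\begin{thm}\label{TTthm}
(\cite[Section 4]{TT}) If (\ref{Z}), {\bf (M)} and {\bf (S1)--(S3)} hold, then $(\E,\F)$ is conservative.
\end{thm}

\begin{rem}
In \cite{TT} it is also assumed that $E$ is unbounded and that a local Poincar\'e inequality holds. Conditions {\bf (S1)} and {\bf (S3)} are written there with $U_{R+r}$ in place of $U_r$, which is equivalent. Finally, $Z$ is introduced there through a conservative extension of the part process on $U_r$. Only times $t<\tau_r$ matter, and the computation below is the same for that extension.
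\end{rem}

To read off {\bf (S)} from (\ref{Z}) we differentiate an expectation at $t=0$. We use the following standard facts, as $t\downarrow0$, for the process and for the co-process. See \cite[Section VI.2]{MR}, \cite{Os}, and for the limit in (1) also \cite{AFRS}.
\begin{itemize}
\item[(1)] For continuous $g,v\in\F$ we have $\Ex_x[N_t^{[g]}]=p_tg(x)-g(x)$ a.e., $\Ex_m[(N_t^{[g]})^2]=o(t)$, and $t^{-1}(g-p_tg,v)\to\E(g,v)$.
\item[(2)] The process killed on leaving an open set $U$, with transition function $p_t^U$, is associated with the restriction of $\E$ to a domain containing every $v\in D$ supported in $U$. In particular $(v-p_t^Uv,v)=O(t)$ for these $v$.
\item[(3)] By duality, $\Ex_m[H\circ\gamma_t;\,t<\tau_r]=\widehat\Ex_m[H;\,t<\tau_r]$ if $H$ depends on the path up to time $t$ and is non-negative or $\widehat P_m$-integrable.
\item[(4)] If $\Lambda$ has Revuz measure $\mu$ and $k\ge0$, then $t^{-1}\Ex_m[\int_0^tk(X_s)\,d\Lambda_s]\to\int k\,d\mu$.
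\end{itemize}

\begin{proof}(of Theorem \ref{TTthm})
We verify the hypotheses of Theorem \ref{main}. Fix a large $r$ and a function $v$ as in {\bf (S)}, and write $g=g_r$, $U=U_r$, $\tau=\tau_r$. Let $Y_t:=v(X_t)\I_{\{t<\tau\}}-v(X_0)$. Since $\int p_t^U(v^2)\,dx\le\int v^2dx$, fact (2) gives
$$
\Ex_m[Y_t^2]\le2(v-p_t^Uv,v)=O(t),
$$
and likewise for the co-process. Both $v(X_0)\I_{\{t<\tau\}}$ and $v(X_t)\I_{\{t<\tau\}}$ differ from $v(X_0)$ by at most $|Y_t|$. So by (1), (3) and the Cauchy--Schwarz inequality,
\begin{align*}
\Ex_m\big[v(X_0)N_t^{[g]};\,t<\tau\big]&=-t\,\E(g,v)+o(t),\\
\Ex_m\big[v(X_0)\,\widehat N_t^{[g]}\circ\gamma_t;\,t<\tau\big]&=\widehat\Ex_m\big[v(X_t)\widehat N_t^{[g]};\,t<\tau\big]=-t\,\E(v,g)+o(t).
\end{align*}
Subtracting, we get $\Ea(g,v)=\lim_{t\downarrow0}t^{-1}\Ex_m[v(X_0)Z_t;\,t<\tau]$. Now insert (\ref{Z}). Use {\bf (S2)} outside $S$, and use $v\le1$ and (4) for the other terms. This gives the inequality in {\bf (S)} with
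$$
b(r)=c_1(1+r),\qquad \varepsilon(r)=\int_{U_r\cap S}\langle\beta,\nabla\rho\rangle^+dx+\int_{U_r}h^+d\mu_1+\int_{U_r}h^-d\mu_2 .
$$
By {\bf (S1)} and {\bf (S3)}, $\varepsilon(r)/r\to0$.

For $x\ge0$ we have $\mathrm{Erfc}(x)\ge e^{-(x+1)^2}\ge e^{-2x^2-2}$, and $V$ is bounded away from zero for large arguments. Hence {\bf (M)} implies
$$
(2+V(R+r))\exp\Big(-\frac{r^2}{4TM(R+r)}\Big)\le1
$$
for large $r$, that is, $M(R+r)\log(2+V(R+r))\le r^2/(4T)$. Thus $\kappa$ is bounded near infinity, and Theorem \ref{main} applies.
\end{proof}

\noindent
{\bf (c) An integral test}

\medskip\noindent
So far we have only used that $q(r)\to0$. Along dyadic radii $q$ is even summable, and this allows $\kappa$ to be unbounded.

\begin{prop}\label{integral}
If {\bf (S)} holds with a non-decreasing function $b$, and
$$
\int^\infty\frac{dr}{r\,\kappa(r)}=\int^\infty\frac{r\,dr}{M(r)\log(2+V(r))+r\,b(r)}=\infty,
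$$
then $(\E,\F)$ is conservative.
\end{prop}
\begin{proof}
As $r^2\kappa(r)$ is non-decreasing, $\kappa\ge\frac14\kappa(2^k)$ on $[2^k,2^{k+1}]$. Hence $\sum_k1/\kappa(2^k)=\infty$. The shells $W_{2^k}$ are disjoint and the last two terms in (\ref{q}) telescope, so $\sum_kq(2^k)<\infty$. Therefore $\kappa(2^k)q(2^k)\to0$ along a subsequence on which $\kappa(2^k)$ is finite. We conclude from (\ref{key}) as before.
\end{proof}

\section{Applications and Examples}\label{five}
For concrete coefficients {\bf (S)} can be checked without reference to the process. In this section
$$
\rho(x):=\log(1+|x|^2),\qquad \beta_i:=B_i+\frac12\sum_{j=1}^d\partial_j\check a_{ij}.
$$
Let $S\subset E$ be a measurable set satisfying {\bf (S1)}. Any bounded set will do, because $\beta$ will be locally integrable. Consider the condition that, for a.e.\ $x\in E$,
\begin{equation}\label{growth}
\frac{\langle\widetilde A(x)x,x\rangle}{1+|x|^2}+\langle\beta(x),x\rangle^+\,\I_{E\setminus S}(x)\le C(1+|x|^2)(1+\rho(x))\,\ell(\rho(x)),
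\end{equation}
where either $\ell\equiv1$, as in \cite{TT}, or $\ell(r)=\log(e+r)$.

\bigskip\noindent
{\bf (a) The whole space}

\begin{cor}\label{whole}
Let $E=\R^d$ and $\partial_j\check a_{ij}\in L^1_{loc}(\R^d,dx)$ for all $i,j$. Then (\ref{growth}) implies that $(\E,\F)$ is conservative.
\end{cor}
\begin{proof}
Let $v$ be as in {\bf (S)}. For $g\in C_0^\infty(\R^d)$, integration by parts in (\ref{anti}) gives $\Ea(g,v)=-\int\langle\beta,\nabla g\rangle v\,dx$, since $\sum_{i,j}\check a_{ij}\partial_i\partial_jg=0$. We apply this to mollifications of the Lipschitz function $g_r$. They converge to $g_r$ in $\F$, by {\bf (P0)} and dominated convergence, and their gradients converge to $-\nabla\rho$ uniformly on the support of $v$. Hence
\begin{equation}\label{ibp}
\Ea(g_r,v)=\int_E\langle\beta,\nabla\rho\rangle\,v\,dx .
\end{equation}
Since $\nabla\rho(x)=2x/(1+|x|^2)$, it follows from (\ref{growth}) that {\bf (S)} holds with
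$$
b(r)=2C(1+r)\ell(r),\qquad\varepsilon(r)=\int_{U_r\cap S}\langle\beta,\nabla\rho\rangle^+dx,
$$
and that $M(r)\le4C(1+r)\ell(r)$. Also $V(r)\le c_d\,e^{dr/2}$, so $\kappa(r)=O(\ell(r))$. Apply Theorem \ref{main} if $\ell\equiv1$, and Proposition \ref{integral} if $\ell(r)=\log(e+r)$.
\end{proof}

\noindent
{\bf (b) Oblique reflection in a half-space}

\begin{cor}
Let $E=\{x\in\R^d:x_d\ge0\}$, with inward normal $e_d$ and surface measure $\sigma$ on $\partial E$. Suppose that $\check a_{ij}\in H^{1,1}_{loc}(E)$ up to the boundary, that (\ref{growth}) holds, and that
$$
\lim_{r\to\infty}\frac1r\int_{\partial E\cap U_r}\langle\check Ae_d,\nabla\rho\rangle^+d\sigma=0 .
$$
Then $(\E,\F)$ is conservative.
\end{cor}
\begin{proof}
Argue as for Corollary \ref{whole}. The integration by parts now adds the term $\frac12\int_{\partial E}\langle\check Ae_d,\nabla\rho\rangle v\,d\sigma$ to the right hand side of (\ref{ibp}). For $v$ as in {\bf (S)} this term is at most $\frac12\int_{\partial E\cap U_r}\langle\check Ae_d,\nabla\rho\rangle^+d\sigma=o(r)$, which we add to $\varepsilon(r)$.
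\end{proof}

\end{document}
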